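\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\mg}{\mathfrak{mg}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\begin{document}

\title[The maximum gap theorem via Rolle's theorem]{An elementary proof of the maximum gap theorem for periodic exponential B-splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the maximum gap theorem of Gr\"ochenig and Shafkulovska on sampling with derivatives in shift-invariant spline spaces. The sampling inequality is derived directly, for all $1\le p\le\infty$ at once, from a quantitative form of Rolle's theorem. Collocation matrices, weak limits and Wiener's lemma are not needed. The proof uses only half of the original gap condition, and it allows the highest derivative to be sampled at or near the knots.
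\end{abstract}

\maketitle

\section{Introduction}

A sampling theorem states that the functions of a given class are determined, in a stable way, by their values on a discrete set. For bandlimited functions the basic results are those of Beurling~\cite{Beurling} and Landau~\cite{Landau}. A more flexible class of signals is the shift-invariant space
\[
V^p(\varphi)=\Big\{\sum_{\ell\in\Z}c_\ell\,\varphi(\cdot-\ell): c\in\ell^p(\Z)\Big\}\subseteq L^p(\R),
\]
see \cite{AG01} for a survey. Here the generator $\varphi$ will be a periodic exponential B-spline (PEB-spline) of order $m\ge2$. This class includes the polynomial and the exponential B-splines.

The data are values of a function and of some of its derivatives. Let $X\subseteq\R$ be $\delta$-separated, so that distinct points have distance at least $\delta>0$, and let $\mu_X:X\to\{0,\dots,m-1\}$ prescribe the highest derivative measured at each point. We write
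\[
E_Xf=\big(f^{(s)}(x)\big)_{x\in X,\ 0\le s\le\mu_X(x)},
\qquad
N(I)=\sum_{x\in X\cap I}\big(1+\mu_X(x)\big)
\]
for the data of $f$ and for the number of data in an interval $I$. As in \cite{GS}, the derivative of order $m-1$ is taken from the right. The pair $(X,\mu_X)$ is a \emph{sampling set} for $V^p(\varphi)$ if there are $A,B>0$ with
\begin{equation}\label{eq:sampling}
A\norm{f}_p\le\norm{E_Xf}_{\ell^p}\le B\norm{f}_p\qquad\text{for all }f\in V^p(\varphi).
\end{equation}

On average one needs a datum per unit length, that is, the weighted Beurling density $D^-(X,\mu_X)=\liminf_{r\to\infty}\inf_{y}N([y,y+r])/r$ has the critical value $1$, see \cite[Prop.~3.7]{GRS20}. Density alone cannot suffice, because a large hole in $X$ may contain the support of a shift of $\varphi$. For polynomial B-splines and $\mu_X\equiv0$, Aldroubi and Gr\"ochenig~\cite{AG00} proved \eqref{eq:sampling} when $X=(x_j)_{j\in\Z}$, listed in increasing order, satisfies $\sup_j(x_{j+1}-x_j)<1$. Gr\"ochenig and Shafkulovska~\cite{GS} introduced the weighted maximum gap
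\[
\mg(X,\mu_X)=\sup_{j\in\Z}\frac{x_{j+1}-x_j}{1+\min\{\mu_X(x_j),\mu_X(x_{j+1})\}}.
\]
Their Maximum Gap Theorem \cite[Thms.~1.3 and 6.3]{GS} gives \eqref{eq:sampling} for every PEB-spline, provided that $\mg(X,\mu_X)<1$ and
\begin{equation}\label{eq:dist}
\operatorname{dist}\big(\{x\in X:\mu_X(x)=m-1\},\,\Z\big)>0 .
\end{equation}

\vspace{3mm}

\textbf{Contributions.}
We give an elementary proof of this theorem in a slightly stronger form, without the assumption \eqref{eq:dist}.

\begin{theorem}[Maximum Gap Theorem]\label{thm:gap}
Let $\varphi$ be a PEB-spline of order $m\ge2$, let $X=(x_j)_{j\in\Z}$ be increasing and separated, and let $\mu_X:X\to\{0,\dots,m-1\}$. If
\begin{equation}\label{eq:gap}
\theta\coloneqq\sup_{j\in\Z}\frac{x_{j+1}-x_j}{1+\mu_X(x_j)}<1,
\end{equation}
in particular if $\mg(X,\mu_X)<1$, then $(X,\mu_X)$ is a sampling set for $V^p(\varphi)$ for all $1\le p\le\infty$, with constants independent of $p$.
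\end{theorem}

The gap condition enters only through a lower bound for the number of data between two integers (Theorem~\ref{thm:count}). The other two principal results of \cite{GS} follow from the same bound: the sampling theorem under local Schoenberg--Whitney conditions, and the existence of sampling sets of nearly critical density.

\vspace{3mm}

\textbf{Methods.}
The only earlier proof known to us is that of \cite{GS}. It obtains uniqueness from the Schoenberg--Whitney theorem and a combinatorial selection of points, and then stability from Beurling's weak limits and a non-commutative Wiener lemma. We estimate $f$ directly. Call the intervals $[k,k+1]$, $k\in\Z$, \emph{cells}. Rolle's argument shows that if $b-a+m-1$ data of a spline are small in an interval $[a,b]$ with integer endpoints, then the spline is small on \emph{some} cell of $[a,b]$. Long intervals contain that many data, so small cells occur at bounded distances. Between two small cells there are at least $b-a-m+1$ data, and by smoothness each of the two cells contributes $m-1$ more. The total is again $b-a+m-1$. Thus between any two small cells lies a third, and after boundedly many steps every cell is small.

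Several ingredients have precedents. Counting the zeros of a spline by Rolle's theorem is classical \cite{dBS,Melkman,Schumaker}, and Lemma~\ref{lem:rolle} is a version of this count for approximate zeros. In sampling theory, Rolle's theorem is combined with weak limits in \cite{GRS18,GRS20}. For polynomial splines and samples without derivatives, W.~Sun and Zhou~\cite{SZ} recast the Schoenberg--Whitney theorem as a list of counting conditions, among them $\#(X\cap(a,b))\ge b-a-m+1$. From these, W.~Sun \cite[Lem.~3.2]{WSun} deduced that $b-a+m-1$ points in $[a,b]$ determine a spline on some subinterval, which is the qualitative counterpart of Corollary~\ref{cor:cell}. The summation of uniform local estimates follows \cite{AG00}. None of these results is used in our proofs.

\vspace{3mm}

Section~\ref{sec:splines} contains the definitions and a comparison of norms on one cell. In Section~\ref{sec:rolle} we prove the Rolle lemma, and in Section~\ref{sec:main} the sampling theorem. Section~\ref{sec:discussion} derives the two further results of \cite{GS} and compares the proofs.

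\section{Some facts about splines}\label{sec:splines}

\subsection{Chebyshev splines and PEB-splines}
Fix weights $w=(w_1,\dots,w_m)$ of the form $w_s(x)=e^{\gamma_sx}r_s(x)$, where $\gamma_s\in\R$ and $r_s\in C^{m-s}(\R)$ is strictly positive and $1$-periodic. Then $\widetilde w=(w_2,\dots,w_m)$ is a tuple of the same kind, of order $m-1$. Set $\U(w)=\C w_1$ if $m=1$, and
\[
\U(w)=\{w_1g: g\in C^1(\R),\ g'\in\U(\widetilde w)\}\qquad\text{if } m\ge2 .
\]
This is the span of the usual extended complete Chebyshev system $w_1,\ w_1\int w_2,\ \dots$, see \cite[Ch.~9]{Schumaker} or \cite[Sec.~3]{GS}. It is an $m$-dimensional subspace of $C^{m-1}(\R)$ with a real basis. For $w_s\equiv1$ it consists of the polynomials of degree less than $m$.

For $m\ge2$, the space $\Sp(w)$ of \emph{splines} consists of all $f\in C^{m-2}(\R)$ that agree on each cell $[k,k+1]$ with some $f_k\in\U(w)$. Three properties are immediate from the definitions.
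\begin{enumerate}
\item[(P1)] If $m=2$ and $f\in\Sp(w)$ is real, then $f/w_1$ is monotone on every cell, since its derivative there is a constant multiple of $w_2$.
\item[(P2)] If $m\ge3$ and $f\in\Sp(w)$, then $(f/w_1)'\in\Sp(\widetilde w)$.
\item[(P3)] $\U(w)$ and $\Sp(w)$ are invariant under integer shifts, since such a shift multiplies each weight by a constant.
\end{enumerate}
A \emph{PEB-spline} of order $m$ is a spline $\varphi\in\Sp(w)$ with support $[0,m]$. The series defining $V^p(\varphi)$ are locally finite, and hence
\[
V^p(\varphi)\subseteq\Sp(w)\cap L^p(\R).
\]
We need nothing else about $\varphi$.

\subsection{Norms on a cell}
We measure a spline on the $k$-th cell by
\[
[f]_k=\max_{0\le s<m}\ \max_{x\in[k,k+1]}\big|f_k^{(s)}(x)\big| .
\]

\begin{lemma}\label{lem:norms}
Let $0<\rho\le1$. There is $C_0=C_0(w,\rho)$ such that
\[
[f]_k\le C_0\max_{0\le s<m}|f^{(s)}(t)|
\qquad\text{and}\qquad
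[f]_k\le C_0\int_J|f|
\]
for all $f\in\Sp(w)$, $k\in\Z$, $t\in[k,k+1)$ and all intervals $J\subseteq[k,k+1]$ of length at least $\rho/2$.
\end{lemma}

\begin{proof}
If $u\in\U(w)$ and $u(t)=\dots=u^{(m-1)}(t)=0$ at some point $t$, then $u=0$. This is clear for $m=1$. For $m\ge2$ we get $(u/w_1)'=0$ by induction, so $u/w_1$ is constant, and the constant is $0$. Consequently, $\max_{s<m}|u^{(s)}(t)|$ and $\int_y^{y+\rho/2}|u|$ are positive for $u\neq0$. Both are jointly continuous in their arguments. They therefore have positive minima as $t$ ranges over $[0,1]$, $y$ over $[0,1-\rho/2]$, and $u$ over the unit sphere $[u]_0=1$ of the finite-dimensional space $\U(w)$. This proves the case $k=0$, and (P3) gives the rest.
\end{proof}

\section{A quantitative form of Rolle's theorem}\label{sec:rolle}

Let $T\subseteq\R$ be finite, and let $\nu:T\to\{1,\dots,m\}$ count the data at each point. We set
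\[
|\nu|=\sum_{t\in T}\nu(t),\qquad
\norm{f}_{T,\nu}=\max\big\{|f^{(s)}(t)|: t\in T,\ 0\le s<\nu(t)\big\}.
\]
A \emph{gap} of $T$ is a closed interval between two consecutive points of $T$.

\begin{lemma}[Rolle lemma]\label{lem:rolle}
Let $m\ge2$ and $L\in\N$. Assume that $T\subseteq[0,L]$, $\nu\le m-1$ and $|\nu|\ge L+m-1$. Then every real $f\in\Sp(w)$ satisfies
\[
|f|\le C_1\norm{f}_{T,\nu}\qquad\text{on at least one gap of }T,
\]
where $C_1$ depends only on $w$ and $L$.
\end{lemma}

\begin{proof}
We use induction on $m$. The constants implied by $\lesssim$ depend only on $w$ and $L$. Let $T=\{t_1<\dots<t_n\}$, and note that $n\ge2$. Put $\eta=\norm{f}_{T,\nu}$ and $g=f/w_1$. Leibniz's rule gives $\norm{g}_{T,\nu}\lesssim\eta$, and it suffices to find a gap on which $|g|\lesssim\eta$.

If on some gap the maximum of $|g|$ is attained at an endpoint, then this gap will do. For $m=2$ this always happens: $T$ has at least $L+1$ points, so one of the $L$ cells contains a gap, and there $g$ is monotone by (P1).

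Otherwise $m\ge3$, and on every gap $[t_i,t_{i+1}]$ the maximum of $|g|$ is attained at an interior point $z_i$. Thus $g'(z_i)=0$ and
\begin{equation}\label{eq:interlace}
t_1<z_1<t_2<\dots<z_{n-1}<t_n .
\end{equation}
Let $T^*$ consist of all $z_i$, with $\nu^*(z_i)=1$, and of those $t_i$ for which $\nu(t_i)\ge2$, with $\nu^*(t_i)=\nu(t_i)-1$. Then
\[
\nu^*\le m-2,\qquad |\nu^*|=(n-1)+|\nu|-n\ge L+m-2,\qquad \norm{g'}_{T^*,\nu^*}\lesssim\eta .
\]
By (P2) and the induction hypothesis, $|g'|\lesssim\eta$ on some gap $J$ of $T^*$. Since $T^*$ contains every $z_i$, \eqref{eq:interlace} shows that some $z_i$ is an endpoint of $J$, and that $J$ contains one of its neighbours $t\in\{t_i,t_{i+1}\}$. Therefore
\[
\max_{[t_i,t_{i+1}]}|g|=|g(z_i)|\le|g(t)|+L\max_J|g'|\lesssim\eta . \qedhere
\]
\end{proof}

For separated points, the gap can be replaced by a cell.

\begin{corollary}\label{cor:cell}
Let $m\ge2$, $L\in\N$ and $0<\rho\le1$. There is $K=K(w,L,\rho)\ge1$ with the following property. Let $a<b\le a+L$ be integers, let $T\subseteq[a,b]$ be $\rho$-separated, and assume that $\nu(b)\le m-1$ if $b\in T$. If $|\nu|\ge b-a+m-1$, then
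\[
\min_{a\le\ell<b}\,[f]_\ell\le K\norm{f}_{T,\nu}\qquad\text{for all real } f\in\Sp(w).
\]
\end{corollary}

\begin{proof}
By (P3) we may take $a=0$. If $\nu(t)=m$ for some $t\in T$, then $t\in[\ell,\ell+1)$ with $0\le\ell<b$, and the first inequality of Lemma~\ref{lem:norms} applies. If not, then Lemma~\ref{lem:rolle} gives a gap on which $|f|\le C_1(w,b)\norm{f}_{T,\nu}$. This gap has length at least $\rho$, so it meets some cell of $[0,b]$ in an interval of length at least $\rho/2$, and the second inequality of Lemma~\ref{lem:norms} applies. Take the largest of the constants for $1\le b\le L$.
\end{proof}

\section{Sampling via counting and the maximum gap}\label{sec:main}

We first prove the sampling inequality under a counting condition, and then check this condition for the sets of Theorem~\ref{thm:gap}.

\begin{theorem}\label{thm:count}
Let $\varphi\in\Sp(w)$ be a PEB-spline of order $m\ge2$, let $X$ be $\delta$-separated, and let $\mu_X:X\to\{0,\dots,m-1\}$. Assume that for some $0<\varepsilon\le\frac12$,
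\begin{equation}\label{eq:count}
N([a+\varepsilon,b-\varepsilon])\ge(1+\varepsilon)(b-a)-m\qquad\text{for all integers } a<b .
\end{equation}
Then $(X,\mu_X)$ is a sampling set for $V^p(\varphi)$ for all $1\le p\le\infty$, with constants that depend only on $w$, $\delta$ and $\varepsilon$.
\end{theorem}

\begin{proof}
Set $R=\lceil2m/\varepsilon\rceil$. Since $N$ takes integer values, \eqref{eq:count} implies
\begin{align}
N([a+\varepsilon,b-\varepsilon])&\ge b-a+m-1\qquad\text{if } b-a=R,\label{eq:long}\\
N([a+\varepsilon,b-\varepsilon])&\ge b-a-m+1\qquad\text{for all integers } a<b.\label{eq:short}
\end{align}
Let $K$ be the constant of Corollary~\ref{cor:cell} for $L=2R$ and $\rho=\min\{\delta,\varepsilon\}$. We prove \eqref{eq:sampling} for all $f\in\Sp(w)\cap L^p(\R)$. By passing to real and imaginary parts, we may assume that $f$ is real. The main point is the local estimate
\begin{equation}\label{eq:local}
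[f]_k\le K^{2R}\eta_k,\qquad k\in\Z,
\end{equation}
where $\eta_k$ is the largest modulus of the data of $f$ in the window $(k-R,k+R+1)$. Fix $k$.

\textbf{Step 1: A small cell on either side.}
Apply Corollary~\ref{cor:cell} to $[a,b]=[k-R,k]$ and to $[a,b]=[k+1,k+1+R]$, each time with $T=X\cap[a+\varepsilon,b-\varepsilon]$ and $\nu=1+\mu_X$. By \eqref{eq:long} there are enough data. We obtain integers $i,j$ such that
\begin{equation}\label{eq:pair}
k-R\le i<k<j\le k+R\qquad\text{and}\qquad [f]_i,\ [f]_j\le K^n\eta_k
\end{equation}
with $n=1$.

\textbf{Step 2: A small cell between two small cells.}
Suppose that \eqref{eq:pair} holds for some $n\ge1$. Put $a=i+1$, $b=j$ and
\[
T=\{a,b\}\cup\big(X\cap[a+\varepsilon,b-\varepsilon]\big),
\]
with $\nu(a)=\nu(b)=m-1$ and $\nu=1+\mu_X$ at the other points. This set is $\rho$-separated. Since $f\in C^{m-2}(\R)$, its derivatives of order at most $m-2$ are bounded by $[f]_i$ at $a$ and by $[f]_j$ at $b$. Hence $\norm{f}_{T,\nu}\le K^n\eta_k$. Moreover, by \eqref{eq:short},
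\[
|\nu|\ge(b-a-m+1)+2(m-1)=b-a+m-1 .
\]
Corollary~\ref{cor:cell} yields an index $\ell$ with $i<\ell<j$ and $[f]_\ell\le K^{n+1}\eta_k$. If $\ell\ne k$, we replace $i$ or $j$ by $\ell$, so that \eqref{eq:pair} holds for $n+1$, and we repeat the step. The number of integers strictly between $i$ and $j$ is at most $2R-1$ initially and decreases each time. So $\ell=k$ occurs within $2R-1$ rounds, and \eqref{eq:local} follows.

\textbf{Step 3: Summation.}
Lemma~\ref{lem:norms} and H\"older's inequality give $[f]_k\le C_0\norm{f}_{L^p[k,k+1]}$, and trivially $\norm{f}_{L^p[k,k+1]}\le[f]_k$. Every point lies in at most $2R+1$ windows, so \eqref{eq:local} implies
\[
\norm{f}_p\le\norm{([f]_k)_k}_{\ell^p}\le K^{2R}\norm{(\eta_k)_k}_{\ell^p}\le(2R+1)K^{2R}\norm{E_Xf}_{\ell^p}.
\]
Conversely, $[k,k+1)$ carries at most $m(1+1/\delta)$ data, each bounded by $[f]_k$. Thus
\[
\norm{E_Xf}_{\ell^p}\le m(1+1/\delta)\norm{([f]_k)_k}_{\ell^p}\le m(1+1/\delta)\,C_0\norm{f}_p . \qedhere
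\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Put $\varepsilon=(1-\theta)/3$, and let $a<b$ be integers. Let $x_i$ be the last point of $X$ smaller than $a+\varepsilon$, and $x_j$ the first point larger than $b-\varepsilon$. By \eqref{eq:gap} and $1+\mu_X(x_i)\le m$,
\[
(1-2\varepsilon)(b-a)\le x_j-x_i\le\theta\sum_{n=i}^{j-1}\big(1+\mu_X(x_n)\big)\le\theta\big(m+N([a+\varepsilon,b-\varepsilon])\big).
\]
Since $1-2\varepsilon=\theta+\varepsilon\ge\theta(1+\varepsilon)$, condition \eqref{eq:count} holds, and Theorem~\ref{thm:count} applies.
\end{proof}

\section{Consequences and discussion}\label{sec:discussion}

The proof of the Maximum Gap Theorem is complete. We add short derivations of the other two sampling theorems of \cite{GS}. As before, $\varphi$ is a PEB-spline of order $m\ge2$.

\vspace{3mm}

\textbf{Nearly critical density.}
Unlike the two-sided condition $\mg(X,\mu_X)<1$, condition \eqref{eq:gap} loses nothing when the multiplicities vary. It therefore contains \cite[Thms.~1.2 and 4.4]{GS}.

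\begin{corollary}
Let $(\mu_j)_{j\in\Z}$ take values in $\{0,\dots,m-1\}$, and let $0<\theta<1$. Define $X=(x_j)_{j\in\Z}$ by $x_0=0$ and $x_{j+1}-x_j=\theta(1+\mu_j)$, and set $\mu_X(x_j)=\mu_j$. Then $(X,\mu_X)$ is a sampling set for $V^p(\varphi)$, $1\le p\le\infty$, and $D^-(X,\mu_X)=1/\theta$.
\end{corollary}

\begin{proof}
The set is $\theta$-separated and satisfies \eqref{eq:gap}. For a bounded interval $I$, the sum $\theta N(I)=\sum_{x_j\in I}(x_{j+1}-x_j)$ differs from the length of $I$ by at most $m$.
\end{proof}

\textbf{Local Schoenberg--Whitney conditions.}
Up to notation, the next statement is \cite[Thm.~4.2]{GS}.

\begin{corollary}
Let $X$ be separated, $\mu_X\le m-1$, $M\in\Z$, $L\in\N$ and $\varepsilon_0>0$. Assume that for every $k\in\Z$ there are points $y_1<\dots<y_r$ in $X\cap[M+kL,M+(k+1)L)$ and integers $0=\sigma_0<\sigma_1<\dots<\sigma_r=L+m-1$ such that, for $1\le j\le r$,
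\[
\sigma_j-\sigma_{j-1}\le1+\mu_X(y_j),\qquad
\sigma_j-m+\varepsilon_0\le y_j-M-kL\le\sigma_{j-1}+1-\varepsilon_0 .
\]
Then $(X,\mu_X)$ is a sampling set for $V^p(\varphi)$, $1\le p\le\infty$.
\end{corollary}

\begin{proof}
We verify \eqref{eq:count} with $\varepsilon=\min\{\varepsilon_0,1/(mL)\}$. For $b-a<m$ its right-hand side is negative, so assume that $n=b-a-m+1\ge1$. In the $k$-th block, attach the labels $M+kL+i-m$, $\sigma_{j-1}<i\le\sigma_j$, to distinct data at $y_j$. A datum with label $\ell$ is then located in $[\ell+\varepsilon_0,\ell+m-\varepsilon_0]$. Every integer occurs as a label, and since $m\ge2$, each of the integers $M+kL-1$ occurs at least twice. Counting the data with labels $a,\dots,b-m$ and using $b-a\le m(n+1)$, we get
\[
N([a+\varepsilon,b-\varepsilon])\ge n+\Big\lfloor\frac nL\Big\rfloor\ge n-1+\frac{n+1}{L}\ge b-a-m+\frac{b-a}{mL}. \qedhere
\]
\end{proof}

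\textbf{Comparison.}
In \cite{GS}, a square collocation matrix has to be inverted. This requires the Schoenberg--Whitney theorem for Chebyshev splines, its transfer to ordinary derivatives, and the case analysis of \cite[Lem.~6.1]{GS}, which places exactly the right number of data in the right positions. Corollary~\ref{cor:cell} asks only for the number of data, because it does not specify which cell is small. Step~2 makes up for the weaker conclusion.

The local estimate \eqref{eq:local} is uniform in $k$ and does not involve $p$. It thus replaces both the passage from uniqueness to stability by weak limits and the passage from $p=\infty$ to other exponents by Wiener's lemma. In \cite{GS}, assumption \eqref{eq:dist} keeps the weak limits away from the jumps of $\varphi^{(m-1)}$. It disappears here because no limit is taken. We have made no attempt to optimize the constant $K^{2R}$.

\begin{thebibliography}{99}

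\bibitem{AG00}
A.~Aldroubi and K.~Gr\"ochenig, \emph{Beurling--Landau-type theorems for non-uniform sampling in shift invariant spline spaces}, J. Fourier Anal. Appl. \textbf{6} (2000), 93--103.

\bibitem{AG01}
A.~Aldroubi and K.~Gr\"ochenig, \emph{Nonuniform sampling and reconstruction in shift-invariant spaces}, SIAM Rev. \textbf{43} (2001), 585--620.

\bibitem{Beurling}
A.~Beurling, \emph{The collected works of Arne Beurling, Vol.~2: Harmonic analysis}, Birkh\"auser, Boston, 1989.

\bibitem{dBS}
C.~de~Boor and I.~J. Schoenberg, \emph{Cardinal interpolation and spline functions VIII. The Budan--Fourier theorem for splines and applications}, in: Spline Functions, Lecture Notes in Math. 501, Springer, Berlin, 1976.

\bibitem{GRS18}
K.~Gr\"ochenig, J.~L. Romero, and J.~St\"ockler, \emph{Sampling theorems for shift-invariant spaces, Gabor frames, and totally positive functions}, Invent. Math. \textbf{211} (2018), 1119--1148.

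\bibitem{GRS20}
K.~Gr\"ochenig, J.~L. Romero, and J.~St\"ockler, \emph{Sharp results on sampling with derivatives in shift-invariant spaces and multi-window Gabor frames}, Constr. Approx. \textbf{51} (2020), 1--25.

\bibitem{GS}
K.~Gr\"ochenig and I.~Shafkulovska, \emph{Sampling theorems with derivatives in shift-invariant spaces generated by periodic exponential B-splines}, arXiv:2311.08352 (2023).

\bibitem{Landau}
H.~J. Landau, \emph{Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. \textbf{117} (1967), 37--52.

\bibitem{Melkman}
A.~A. Melkman, \emph{The Budan--Fourier theorem for splines}, Israel J. Math. \textbf{19} (1974), 256--263.

\bibitem{Schumaker}
L.~L. Schumaker, \emph{Spline functions: basic theory}, 3rd ed., Cambridge University Press, Cambridge, 2007.

\bibitem{WSun}
W.~Sun, \emph{Local and global phaseless sampling in real spline spaces}, arXiv:1705.00836 (2017).

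\bibitem{SZ}
W.~Sun and X.~Zhou, \emph{Characterization of local sampling sequences for spline subspaces}, Adv. Comput. Math. \textbf{30} (2009), 153--175.

\end{thebibliography}

\end{document}
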